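# On counting finite subgroups of the Siegel modular group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give asymptotic formulas, as $g\to\infty$, for the number of conjugacy classes of finite subgroups of $\mathrm{Sp}_{2g}(\mathbb Z)$ and for the number of conjugacy classes of its torsion elements. The main terms are explicit products of generalized Bernoulli numbers, and the relative error is $\exp(-g\log g+O(g))$, which is its true size. Almost every class consists of cyclic groups of order $4$. As an application, we obtain an asymptotic formula for the number of irreducible components of the singular locus of $\mathcal A_g$, and show that almost all of them are isolated points.

## 1. Introduction

In what follows $g$ is a positive integer, $\Gamma_g=\mathrm{Sp}_{2g}(\mathbb Z)$, and $\mathcal A_g=\Gamma_g\backslash\mathfrak H_g$ is the coarse moduli space of complex principally polarized abelian varieties of dimension $g$. The finite subgroups of $\Gamma_g$ are the groups of automorphisms of these varieties. They fall into finitely many conjugacy classes, and for $g\ge3$ their fixed loci describe the singularities of $\mathcal A_g$ [Oo]. Let $f(g)$ be the number of these classes, $t(g)$ the number of conjugacy classes of elements of finite order, and $s(g)$ the number of irreducible components of $\operatorname{Sing}\mathcal A_g$.

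The study of these numbers goes back to Gottschling [Go], who treated $g=2$. Hashimoto [Has] expressed the number of integral classes in a semisimple conjugacy class by class numbers of Hermitian forms. Sjerve and Yang [SY] counted the elements of order $p$ in $\mathrm{Sp}_{p-1}(\mathbb Z)$ up to conjugacy, and the possible orders of elements are studied in [BMS]. González-Aguilera, Muñoz-Porras and Zamora [GMZ] studied the components and isolated points of $\operatorname{Sing}\mathcal A_g$, and its connectedness is considered in [RR]. To our knowledge, the asymptotic behavior of $f(g)$, $t(g)$ and $s(g)$, or even of their logarithms, has not been determined.

Let $\chi_{-4}$ be the character of $\mathbb Q(i)$. Write $b_j=B_j$ for even $j$ and $b_j=B_{j,\chi_{-4}}$ for odd $j$, where $B$ denotes the (generalized) Bernoulli numbers. Put
$$
M_g=c_g\prod_{j=1}^g\frac{|b_j|}{2j},\qquad
c_g=\begin{cases}1&g\text{ odd},\\ 2^g-1&g\equiv2\pmod 4,\\ 2^g+1&g\equiv0\pmod4.\end{cases}\tag{1.1}
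$$
One has $\log M_g=\frac12g^2\log\bigl(g/(\pi e^{3/2})\bigr)+O(g)$. Our main results, Theorems 5.1 and 5.2, state that
$$
f(g)\sim4M_g,\qquad t(g)\sim8M_g,\qquad s(g)\sim4M_g,
$$
with relative error at most $\exp(-g\log g+O(g))$.

The inequality $f(g)\ge4M_g$ is immediate from the mass formula of Hashimoto and Koseki [HK] for Gaussian lattices. The work lies in bounding all other finite groups uniformly. We sort the conjugacy classes into genera, count the genera in Sections 2 and 3, and bound the class number of each genus in Section 3. This leaves only the groups that act by scalars on most of $\mathbb Z^{2g}$. These are treated in Section 4 by passing to a maximal overlattice.

The closest earlier work is that of Lipnowski and Tsimerman [LT]. They showed that polarizations on powers of an elliptic curve give $\exp(cg^2\log g)$ points of $\mathcal A_g(\mathbb F_p)$, and they conditionally identified the dominant isogeny classes. We borrow their device of counting lattices along a filtration, which builds on work of Yun. Comparing the mass of the lattices having extra automorphisms with the total mass is the method of Bannai [Ban]. Class numbers of even unimodular Euclidean lattices are the subject of the recent preprint [X], whose Lemma A.7 is a coarser form of our Lemma 4.1. The count of abstract groups in Section 2.3 follows Pyber [Py], and bounding class numbers by volumes follows Borel and Prasad [BP].

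The classification of finite simple groups enters only through two theorems quoted in Section 2.3. The letter $C$ and all implied constants are absolute unless stated otherwise, and estimates are meant for large $g$ or $n$.

## 2. Genera of integral representations

In this section we show that the finite subgroups of $\mathrm{GL}_n(\mathbb Z)$ fall into $\exp(o(n^2\log n))$ genera.

### 2.1.

We use two classical facts [Se, Lecture I].

**(M1)** The order of a finite subgroup of $\mathrm{GL}_n(\mathbb Q)$ divides
$$\mathfrak m(n)=\prod_pp^{\sum_{j\ge0}\lfloor n/(p^j(p-1))\rfloor}.$$
Reduction modulo $3$ is injective on finite subgroups of $\mathrm{GL}_n(\mathbb Z)$.

**(M2)** Let $t=\lfloor n/(p-1)\rfloor$, and let $P_t$ be a Sylow $p$-subgroup of the symmetric group $S_t$. Every finite $p$-subgroup of $\mathrm{GL}_n(\mathbb Q)$ is conjugate into $(\mathbb Z/p)\wr P_t$, acting monomially on $\mathbb Q(\zeta_p)^t$ and trivially on a complement.

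The primes dividing $\mathfrak m(n)$ form the set $S=\{p\le n+1\}$. Each $p$-part of $\mathfrak m(n)$ is at most $4^n$, and $\log\mathfrak m(n)=O(n\log n)$. Counted with multiplicity, $\mathfrak m(n)$ has $O(n\log\log n)$ prime factors.

The next lemma is a known application of the geometry of numbers.

**Lemma 2.1.** *Let a finite group $G$ act on a lattice $N$ of rank $m$.*

(1) *We have $|H^1(G,N)|\le2^m$. If $N^G=0$, this group equals $(N_{\mathbb Q}/N)^G$.*

(2) *If $N$ carries an invariant unimodular symmetric form, then $|\operatorname{disc}N^G|\le2^m$.*

*Proof.* (1) Since $H^1(G,N^G)=0$, we may replace $N$ by $N/N^G$ and assume $N^G=0$. Then $H^1(G,N)=(N_{\mathbb Q}/N)^G=N'/N$ for a lattice $N'$.

Let $B$ be the open Voronoi cell of $N$ for an invariant inner product. If $x\in N'\cap B$ and $\gamma\in G$, then $x$ and $\gamma x$ lie in $B$ and are congruent modulo $N$, so they are equal. Thus $x=0$. Minkowski's convex body theorem gives $[N':N]\le2^m$.

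(2) Let $W$ be the orthogonal complement of $N^G$ in $N$. The discriminant group of $N^G$ is $G$-isomorphic to that of $W$, so it embeds in $(W_{\mathbb Q}/W)^G$. ∎

### 2.2.

For a rational representation $V$ of $G$, let $\nu_p(G,V)$ be the number of isomorphism classes of $G$-stable $\mathbb Z_p$-lattices in $V_p=V\otimes\mathbb Q_p$. It equals $1$ if $p\nmid|G|$. Every such lattice is the completion of a $G$-stable lattice in $V$, so Lemma 2.1 applies to it.

**Lemma 2.2.** *Let $P$ be a $p$-group. For $j=1,2$, let $L_j$ be a $\mathbb Z_pP$-lattice in a nontrivial irreducible rational representation $V_j$ of dimension $n_j$. Then*
$$|\operatorname{Ext}^1_{\mathbb Z_pP}(L_1,L_2)|\le2^{n_1n_2/(p-1)}.$$

*Proof.* Every extension is a lattice in $(V_1\oplus V_2)_p$, so we may assume that $P$ acts faithfully there. Choose a central $z\in P$ of order $p$. On each $V_j$, either $z=1$ or $z$ satisfies the $p$-th cyclotomic polynomial.

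If $z$ is nontrivial on both, every extension is $\mathbb Z_p[\zeta_p]$-linear. The extensions are then classified by $H^1(P,\operatorname{Hom}_{\mathbb Z_p[\zeta_p]}(L_1,L_2))$, whose coefficient lattice has rank $n_1n_2/(p-1)$. Lemma 2.1 gives the bound.

Otherwise we may assume, by duality, that $z$ is trivial on $V_2$. The group in question is then $\operatorname{Hom}_P(L_1/(z-1)L_1,\,V_{2,p}/L_2)$. The source has $n_1/(p-1)$ composition factors, all trivial. The invariants of the target have order at most $2^{n_2}$. ∎

**Lemma 2.3.** *For a $p$-group $P$ and $\dim V=n$,*
$$\log\nu_p(P,V)\le\frac{2n^2}{p-1}+2pn\log n,$$
*and the second term may be omitted if $p(p-1)>n$.*

*Proof.* Suppose first that $V=V_1\oplus\dots\oplus V_t$ with all $V_j$ irreducible and nontrivial. A lattice in $V_p$ is an iterated extension of lattices in the $V_{j,p}$. By Lemma 2.2,
$$\nu_p(P,V)\le2^{n^2/(2(p-1))}\prod_j\nu_p(P,V_j).\tag{2.1}$$

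Next let $V$ be irreducible and nontrivial, of dimension $m$. By (M2), $m=(p-1)p^j$ for some $j\ge0$. We prove by induction on $j$ that
$$\log\nu_p(P,V)\le\frac{m^2\log2}{p-1}+2pmj\log p.\tag{2.2}$$
If $j=0$, then $P$ acts through $\mathbb Z/p$ and $\nu_p=1$. If $j>0$, then (M2) shows that $V$ is induced from a subgroup $Q$ of index $p$. Its restriction to $Q$ is a sum of $p$ nontrivial irreducible representations of dimension $m/p$. In particular $\dim\operatorname{End}_Q(V)\le pm$.

Fix a $\mathbb Z_pQ$-lattice $N$ in $V_p$ and an element of $P\smallsetminus Q$. In two extensions of the action on $N$ to $P$, this element acts by operators $x,x'$ with $x'x^{-1}\in\operatorname{End}_Q(N)$. If $x'\equiv x\pmod{p^2}$, then $p^{-1}\sum_{l=0}^{p-1}x'^{\,l}x^{-l}$ intertwines the two actions. It is congruent to $1$ modulo $p$, hence is an isomorphism; this is Maranda's argument. Therefore $\nu_p(P,V)\le p^{2pm}\nu_p(Q,V)$. Together with (2.1) and the induction hypothesis, this gives (2.2).

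In general write $V=V'\oplus V^P$. A lattice in $V_p$ is an extension of a trivial lattice $\mathbb Z_p^b$ by a lattice $L'$ in $V'_p$. Its class is a homomorphism $\mathbb Z_p^b\to H^1(P,L')$, which is determined by its image up to $\mathrm{GL}_b(\mathbb Z_p)$.

The group $H^1(P,L')$ has order at most $2^n$, and its $p$-torsion is $(L'/pL')^P$. The latter has dimension at most $n/(p-1)$, because on each irreducible graded piece of $L'$ some element of $P$ acts as $\zeta_p$. Thus there are at most $2^{n^2/(p-1)}$ possible images. Combining this with (2.1) and (2.2) proves the lemma. If $p(p-1)>n$, only $j=0$ occurs. ∎

**Proposition 2.4.** *For every finite $G\subset\mathrm{GL}(V)$ with $\dim V=n$, we have $\prod_p\nu_p(G,V)\le\exp(O(n^2\log\log n))$.*

*Proof.* Let $P$ be a Sylow $p$-subgroup of $G$. A $\mathbb Z_pG$-lattice $L$ in $V_p$ whose restriction to $P$ is $N$ is a direct summand of $\operatorname{Ind}_P^GN$. Decompose the latter into indecomposables. Since $\dim\operatorname{Hom}_P(N,V_p)\le n^2$, at most $n^2$ of the summands admit a nonzero map to $V_p$. By the Krull–Schmidt theorem, $L$ is a sum of at most $n$ of these. Hence
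$$\nu_p(G,V)\le(n^2+1)^n\,\nu_p(P,V).$$
Now apply Lemma 2.3 for $p\in S$, using $|S|=O(n/\log n)$, $\sum_{p\in S}1/p=O(\log\log n)$ and $\sum_{p\le\sqrt n+1}p=O(n/\log n)$. ∎

### 2.3.

We quote three results on finite groups. The first two depend on the classification.

(G1) Every finite group is generated by two conjugate solvable subgroups [AG].

(G2) A finite group $X$ has at most $|X|^C$ maximal solvable subgroups [BPS].

(G3) A completely reducible solvable subgroup of $\mathrm{GL}_n(\mathbb F_3)$ has order at most $3^{9n/4}$ [Pa, Wo].

**Proposition 2.5.** *The group $\mathrm{GL}_n(\mathbb Q)$ has $\exp(o(n^2\log n))$ conjugacy classes of finite subgroups.*

*Proof.* We first count the images in $\mathrm{GL}_n(\mathbb F_3)$ of finite subgroups $G\subset\mathrm{GL}_n(\mathbb Z)$. By (G1) and Hall's theorem, $G$ is generated by a $3$-group $P$, a solvable group $Q$ of order prime to $3$, and one further element. Recall that a group of order $N$ has at most $N^{\log_2N}$ subgroups.

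By (M2), there are $\exp(O(n^2))$ rational classes for $P$. By Lemma 2.3, there are then $\exp(O(n^2))$ possible images of $P$.

The image of $Q$ lies in a Hall $3'$-subgroup of a maximal solvable subgroup of $\mathrm{GL}_n(\mathbb F_3)$. By (G2) and the conjugacy of Hall subgroups, there are $\exp(O(n^2))$ such Hall subgroups. Each is completely reducible, so it has $\exp(O(n^2))$ subgroups by (G3). Hence there are $\exp(O(n^2))$ images of $G$, and by (M1) at most this many isomorphism types.

It remains to count the $n$-dimensional rational representations of a given $G$. Fix an integer $d$. At most $n/d$ constituents have dimension greater than $d$, and they can be chosen in at most $(\mathfrak m(n)+1)^{n/d}$ ways. The group $G$ is generated by $O(n\log\log n)$ elements, and $\mathrm{GL}_1(\mathbb Q),\dots,\mathrm{GL}_d(\mathbb Q)$ have finitely many classes of finite subgroups. So $G$ has $\exp(O_d(n\log\log n))$ irreducible representations of dimension at most $d$. The total count is
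$$\exp\bigl(O(d^{-1}n^2\log n)+O_d(n^2\log\log n)\bigr),$$
and $d$ is arbitrary. ∎

## 3. Class numbers of centralizers

### 3.1.

From now on $n=2g$. Conjugacy classes of finite subgroups of $\Gamma_g$ correspond to isomorphism classes of triples $(L,\psi,G)$. Here $\psi$ is a unimodular alternating form on a lattice $L$ of rank $n$, and $G\subset\mathrm{Sp}(L,\psi)$ is finite.

Put $V=L_{\mathbb Q}$. Its isotypic components $V_i$ are mutually orthogonal; write $\dim V_i=2g_i$. The form $\psi$ induces an involution $*$ on $A=\operatorname{End}_G(V)=\prod A_i$. The centralizer of $G$ in $\mathrm{Sp}(V)$ is the unitary group $H=\prod H_i$ of $(A,*)$.

Let $\chi_i$ be a complex irreducible constituent of $V_i$, with degree $a_i$ and multiplicity $r_i$. Let $F_i$ be the maximal real subfield of $\mathbb Q(\chi_i)$, and put $e_i=[F_i:\mathbb Q]$. Then $H_i$ is the restriction of scalars of an $F_i$-group of the following kind.

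| type of $\chi_i$ | form of | at each real place | $g_i$ | $\dim H_i$ |
|---|---|---|---|---|
| real | $\mathrm{Sp}_{r_i}$ | $\mathrm{Sp}_{r_i}(\mathbb R)$ | $e_ia_ir_i/2$ | $e_ir_i(r_i+1)/2$ |
| complex | $\mathrm{GL}_{r_i}$ | $U(b,r_i-b)$ | $e_ia_ir_i$ | $e_ir_i^2$ |
| quaternionic | $\mathrm O_{r_i}$ | $\mathrm{SO}^*(r_i)$ | $e_ia_ir_i/2$ | $e_ir_i(r_i-1)/2$ |

We call $V_i$ *scalar* if $e_i=a_i=1$, that is, if $\chi_i$ is a linear character of order $1,2,3,4$ or $6$. We call it *definite* if it is scalar and $H_i(\mathbb R)$ is compact. The table gives
$$
\dim H_i\le\begin{cases}2g_i^2+g_i&\text{always},\\ g_i^2&\text{if $V_i$ is definite},\\ g_i^2/2+g_i&\text{if $V_i$ is not scalar.}\end{cases}\tag{3.1}
$$
The *defect* of $G$ is $k(G)=g-\max g_i$, where the maximum is over the definite components. If there is none, we put $k(G)=g$.

Fix $G\subset\mathrm{GL}(V)$, and let $H^0$ be the identity component of $H$. By a *genus* we mean an $H^0(\mathbb A_f)$-orbit $X$ of self-dual $G$-stable lattices in $(V,\psi)$. Let $U_X$ be the stabilizer of a member of $X$. The number of triples with the given rational representation is at most
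$$\sum_\psi\sum_X\bigl|H^0(\mathbb Q)\backslash H^0(\mathbb A_f)/U_X\bigr|.\tag{3.2}$$
Here $\psi$ runs over the $G$-isometry classes of invariant symplectic forms that admit a self-dual $G$-stable lattice.

### 3.2.

The field $F_i$ is abelian, of degree $e_i\le n$, and unramified outside $S$. Hence the logarithm of its discriminant is $O(ne_i)$. The same holds for every quadratic extension $E/F_i$ unramified outside $S$. Minkowski's bound and the convexity bound give
$$h(F_i)\le\exp(O(ne_i)),\qquad L(1,\chi_{E/F_i})\le\exp(O(ne_i)).\tag{3.3}$$
Note also that $\sum e_i\le n$.

**Lemma 3.1.** *The sum (3.2) has at most $\exp(O(n^2\log\log n))$ terms.*

*Proof.* For $p\notin S$, the algebra $\mathbb Z_pG$ is separable and $p$ is odd. Morita equivalence turns self-dual $G$-lattices into self-dual alternating, Hermitian or quadratic lattices over unramified extensions of $\mathbb Z_p$, according to the three rows of the table. These are classified by their rank and, in the quadratic case, their discriminant. In the quadratic case they have automorphisms of determinant $-1$. So, for given $\psi$, they form a single $H^0(\mathbb Q_p)$-orbit.

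*The forms $\psi$.* We use the classification of Hermitian forms over number fields [Sc, Ch. 10]. At a real place of $F_i$ there are at most $n+1$ local classes. At a place $v$ above $p\in S$ there are at most $C^{[F_{i,v}:\mathbb Q_p]}$.

By the first paragraph, the other local classes are forced, once the discriminant has been chosen in the quaternionic case. That discriminant has even valuation outside $S$, so it takes at most $2^{e_i(|S|+1)}h(F_i)$ values.

The Hasse principle holds in the real and complex cases. In the quaternionic case, given local classes come from at most $2^u$ global classes, where $u\le e_i(|S|+1)$ is the number of places at which $A_i$ ramifies. By (3.3), there are $\exp(O(n^2))$ forms $\psi$.

*The genera.* Fix $\psi$ and $p\in S$. There are $\nu_p(G,V)$ choices for the module $L_p$. Suppose it carries an invariant unimodular alternating form. Then the isometry classes of such forms correspond to the symmetric units of $R_p=\operatorname{End}_G(L_p)$ modulo $u\sim z^*uz$.

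Let $u$ and $u'=u(1+y)$ be symmetric units, where $y\in8R_p$ if $p=2$, and $y\in\operatorname{rad}R_p$ if $p$ is odd. The binomial series $z=(1+y)^{1/2}$ converges, and $z^*uz=u'$. So there are at most $8^{n^2}$ classes for $p=2$. For odd $p$ there are at most $2^n$, since each simple factor of $R_p/\operatorname{rad}R_p$ contributes at most two.

Finally $[H(\mathbb Q_p):H^0(\mathbb Q_p)]\le2^n$. The lemma now follows from Proposition 2.4. ∎

### 3.3.

Write $H^0=H'\times H''$, where $H'$ is the product of those $H_i$ for which $V_i$ is scalar, is not definite, and has $g_i\ge g/4$. By (3.1),
$$d:=\dim H''\le g\cdot\max\bigl(g/2+1,\ g-k(G)\bigr).\tag{3.4}$$
Fix a self-dual $G$-stable lattice $L$. Let $U'$ and $U''$ be its stabilizers in $H'(\mathbb A_f)$ and $H''(\mathbb A_f)$, and let $h'$ and $h''$ be the corresponding class numbers. The term of (3.2) belonging to $L$ is at most $h'h''$.

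**Lemma 3.2.** *We have $h'\le\exp(O(n\log n))$.*

*Proof.* There are at most four factors $H_i$ in $H'$. It suffices to bound the class number of each with respect to $U_i=U'\cap H_i(\mathbb A_f)$. For a symplectic factor it is $1$, by strong approximation [PR, Thm. 7.12].

Let $H_i$ be an indefinite unitary group over $\mathbb Q(i)$ or $\mathbb Q(\sqrt{-3})$, and let $T$ be the norm-one torus. Strong approximation for the special unitary group shows that the determinant embeds the class set in $T(\mathbb Q)\backslash T(\mathbb A_f)/\det U_i$. The torus $T$ has class number one, and $\det U_{i,p}=T(\mathbb Z_p)$ for $p\notin S$.

The projector onto $V_i$ lies in $|G|^{-1}\mathbb ZG$. So for $p\in S$, the group $U_{i,p}$ contains the scalars in $T(\mathbb Z_p)$ that are congruent to $1$ modulo $|G|$. Thus $\det U_{i,p}$ contains their $r_i$-th powers. The total index is at most $|G|^2r_i^{2|S|}$. ∎

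**Lemma 3.3.** *We have $h''\le\exp\bigl(\tfrac12d\log n+O(n^2)\bigr)$.*

*Proof.* Write $A=A'\times A''$ accordingly, and put
$$R=\operatorname{End}_G(L),\qquad R''=R\cap A'',\qquad\mathfrak h=\{y\in R'':y^*=-y\}.$$
Then $\mathfrak h$ is a lattice in $\operatorname{Lie}H''$. We measure volumes at all places by the invariant $d$-form that has value $\pm1$ on a basis of $\mathfrak h$. Products over primes are taken in increasing order. The resulting measure is the Tamagawa measure.

Let $\Delta_1,\dots,\Delta_{h''}$ be the arithmetic groups attached to the double cosets. Let $H_c$ be the compact form of $H''(\mathbb R)$, and $Y$ the compact dual of its symmetric space. The group $H''(\mathbb R)$ is connected and has a compact maximal torus. So $\chi(Y)$ is an index of Weyl groups, and $1\le\chi(Y)\le2^nn!$. The Gauss–Bonnet formula [Ha] gives
$$|\chi(\Delta_j)|=\chi(Y)\,\frac{\operatorname{vol}(\Delta_j\backslash H''(\mathbb R))}{\operatorname{vol}(H_c)}\neq0.$$
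The denominator of $\chi(\Delta_j)$ divides the least common multiple of the orders of the finite subgroups of $\Delta_j$ [Bro, IX.9]. Hence $|\chi(\Delta_j)|\ge1/\mathfrak m(n)$. Summing over $j$, we get
$$h''\le\frac{\mathfrak m(n)\,\chi(Y)\,\tau(H'')}{\operatorname{vol}(H_c)\operatorname{vol}(U'')}.\tag{3.5}$$
The Tamagawa numbers of the connected groups in the table are $1,2,2$ [PR, §5.3], so $\tau(H'')\le2^n$. We estimate the volumes in three steps.

*The real place.* The form $\operatorname{tr}_V(xy)$ is unimodular on $\operatorname{End}(L)$, so $|\operatorname{disc}R|\le2^{n^2}$ by Lemma 2.1. The projection of $R$ to $A'$ is an order, so its discriminant is a nonzero integer. Therefore $|\operatorname{disc}R''|\le2^{n^2}$. The symmetric and skew parts of $R''$ are orthogonal, and their sum contains $2R''$. Thus $|\operatorname{disc}\mathfrak h|\le8^{n^2}$.

Now $\operatorname{vol}(H_c)$ equals $|\operatorname{disc}\mathfrak h|^{-1/2}$ times the Riemannian volume for the metric $-\operatorname{tr}_V(y^2)$. The group $H_c$ is a product of compact classical groups of matrix size at most $n$. On each of them the metric is at least the standard one. Up to a factor $C^{\pm d}$, the standard volume is a product of volumes of unit spheres, whose dimensions are at most $2n$ and add up to $d$. It follows that
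$$\operatorname{vol}(H_c)\ge n^{-d/2}\exp(-O(n^2)).$$

*The primes in $S$.* Let $y\in\mathfrak h\otimes\mathbb Z_p$ be such that $\det(1+y)$ is a unit. The Cayley transform $c(y)=(1-y)(1+y)^{-1}$ lies in $U''_p$. The map $c$ is injective, and
$$c^{-1}dc=-2(1-y)^{-1}\,dy\,(1+y)^{-1}.$$
The map $z\mapsto(1-y)^{-1}z(1+y)^{-1}$ is an automorphism of $\mathfrak h\otimes\mathbb Z_p$, so $c$ multiplies volumes by $|2|_p^d$.

The polynomial $\det(1+y)$ has degree at most $n$ and value $1$ at the origin. It is therefore nonzero modulo $p$ on a proportion at least $p^{-n}$ of $\mathfrak h/p\mathfrak h$. Thus
$$\prod_{p\in S}\operatorname{vol}(U''_p)\ge2^{-d}\prod_{p\in S}p^{-n}\ge\exp(-O(n^2)).$$

*The other primes.* Here $H''$ has a reductive model with Lie algebra $\mathfrak h\otimes\mathbb Z_p$ and group of integral points $U''_p$. So $\operatorname{vol}(U''_p)=p^{-d}|H''(\mathbb F_p)|$. By the order formulas for finite classical groups, the reciprocal of the product of these volumes is a product of partial $L$-values.

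The values at integers $j\ge2$ contribute at most $\zeta(2)^n$. The others are values at $1$, at most one for each $i$, coming from the central tori. Removing their Euler factors above $S$ costs at most $2^{n|S|}$. By (3.3), $\prod_{p\notin S}\operatorname{vol}(U''_p)\ge\exp(-O(n^2))$.

Substituting these three estimates in (3.5) proves the lemma. ∎

Proposition 2.5, Lemmas 3.1–3.3 and (3.4) together give the following bound.

**Proposition 3.4.** *Fix $\theta$ with $\frac12\le\theta\le1$. The number of conjugacy classes of finite subgroups $G\subset\Gamma_g$ with $g-k(G)\le\theta g$ is at most*
$$\exp\bigl((\theta/2+o(1))\,g^2\log g\bigr).$$
*In particular, $\log f(g)\le Cg^2\log2g$ for all $g\ge1$.*

## 4. Subgroups of small defect

### 4.1.

Let $O$ be the imaginary quadratic order of discriminant $\delta=-4$ or $-3$. An $O^\times$-invariant alternating $\mathbb Z$-valued form on an $O$-lattice can be written uniquely as $\operatorname{Tr}(\langle x,y\rangle/\sqrt\delta)$, with $\langle\,,\rangle$ an $O$-valued Hermitian form. The two forms have the same dual lattice. Conjugating the action of $O$ interchanges positive and negative definite forms.

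The *mass* of a set of classes of definite lattices is $\sum1/|\operatorname{Aut}N|$. By [HK, §5], the positive definite unimodular $\mathbb Z[i]$-lattices of rank $r$, odd and even together, have mass $M_r$ as defined in (1.1). For $\delta=-3$ the mass $M'_r$ is given by the same formula with $\chi_{-3}$ in place of $\chi_{-4}$, and with $3^{r/2}+(-1)^{r/2}$ in place of $c_r$ for even $r$.

For a quadratic or trivial character $\chi$ of conductor $q$ with $\chi(-1)=(-1)^j$, one has
$$\frac{|B_{j,\chi}|}{2j}=\frac{(j-1)!\,q^{j-1/2}}{(2\pi)^j}L(j,\chi).$$
It follows that
$$\frac{M_{r+1}}{M_r}=r!\,\exp(O(r)),\qquad M'_r\le M_r\,(3/4)^{r^2/4}\exp(O(r)).\tag{4.1}$$

We also need the Siegel–Braun formula [Bra]. In a genus of positive definite unimodular $O$-lattices of rank $r+1\ge3$, the mass-weighted average number of vectors of norm $m$ is
$$\frac{(2\pi)^{r+1}m^r}{|\delta|^{(r+1)/2}\,r!}\,\mathfrak S(m),\tag{4.2}$$
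where $\mathfrak S(m)$ is the singular series of the quadratic form $\langle x,x\rangle$. The normalized Gauss sums of modulus $q$ have absolute value at most $\min(1,(2/q)^{r+1})$. Hence $\mathfrak S(m)\le C$.

**Lemma 4.1.** *For $r\ge2$ and $\Delta\ge1$, the positive definite integral $O$-lattices $N$ of rank $r$ with $[N^\vee:N]\le\Delta$ have total mass at most $(C\Delta^2)^rM_r$.*

*Proof.* Each such $N$ lies with index at most $\Delta^{1/2}$ in a maximal integral lattice $\widetilde N$. The group $\mathbb Z^{2r}$ has at most $\Delta^{(2r+1)/2}$ subgroups of index at most $\Delta^{1/2}$. So the mass of the $N$ is at most this number times the mass of the $\widetilde N$.

By maximality, no $x\in\widetilde N^\vee\smallsetminus\widetilde N$ has $\langle x,x\rangle\in\mathbb Z$. If $\mathfrak p$ is a split or ramified prime, then $\mathfrak p^{-1}\cap\mathbb Q=\mathbb Z$, so $\widetilde N^\vee/\widetilde N$ has no $\mathfrak p$-torsion. If $p$ is inert, the $p$-part is killed by $p$. It is an anisotropic Hermitian space over $\mathbb F_{p^2}$, so it has dimension at most one. Hence $\widetilde N^\vee/\widetilde N\simeq O/m$, where $m\le\Delta^{1/2}$ is a product of distinct inert primes.

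The norm $(O/m)^\times\to(\mathbb Z/m)^\times$ is surjective, so $\widetilde N$ can be glued to the rank one lattice $\langle m\rangle$. Thus $\widetilde N=v^\perp$ for a vector $v$ of norm $m$ in a positive definite unimodular lattice $\Lambda$ of rank $r+1$. Moreover $\operatorname{Aut}(\Lambda,v)$ embeds in $\operatorname{Aut}\widetilde N$. By (4.2) and (4.1), the $\widetilde N$ with a given $m$ have mass at most $(Cm)^rM_r$. Summing over $m$ completes the proof. ∎

### 4.2.

Let $(L,\psi,G)$ have defect $k$ with $1\le k<g/2$. Let $V_0$ be the definite component of dimension $2(g-k)$. Put $L_0=L\cap V_0$ and $L_1=L\cap V_0^\perp$.

The group $G$ acts on $L_0$ through a character $\chi:G\to O^\times$ whose values generate the ring $O$. We normalize $\chi$ so that the Hermitian lattice $L_0$ is positive definite. Since $G$ embeds in $O^\times\times\mathrm{GL}(L_1)$, we have
$$|G|\le6\,\mathfrak m(2k).\tag{4.3}$$

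**Lemma 4.2.** (1) *We have $[L_0^\vee:L_0]\le2^{4k}$.*

(2) *At most $\exp(C_1k^2\log2k)$ classes of triples of defect $k$ have a given $L_0$, where $C_1\geq1$ is an absolute constant.*

*Proof.* (1) Since $L$ is unimodular, it defines a $G$-isomorphism of $D=L_0^\vee/L_0$ with $L_1^\vee/L_1$. Put $W=\operatorname{Hom}_{\mathbb Z}(O,L_1)$. Then $D=\operatorname{Hom}_G(O,D)$ embeds in $(W_{\mathbb Q}/W)^G$. The lattice $W$ has rank $4k$ and no invariants, so Lemma 2.1 applies.

(2) The triple is determined by $L_0$, the datum $(L_1,\psi|_{L_1},G,\chi)$, and the gluing isomorphism. For the last there are at most $2^{16k^2}$ choices. We count the data by realizing them in small rank.

The lattice $N=L_0\perp\langle-1\rangle^{g-k}$ has discriminant module $D$ and signature $(a,a)$, with $a=g-k$. Indefinite Hermitian spaces of dimension at least $3$ over $O\otimes\mathbb Q$ are isotropic. So $N$ has a primitive totally isotropic sublattice $I$ of rank $a-1$. The quotient $(I_{\mathbb Q}\cap N^\vee)/I$ embeds in $D$, so it is generated by at most $4k$ elements.

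Suppose $a-1>4k$. Since $O$ is a principal ideal domain, $I$ contains a vector $v$ that is primitive in $N^\vee$. Choose $u\in N$ with $\langle u,v\rangle=1$. The plane $Ou+Ov$ is unimodular of signature $(1,1)$, and it splits off from $N$. Repeating this, we reach a lattice $N$ with the same discriminant form and with $1\le a\le4k+1$.

Glue this $N$ to $L_1$, letting $G$ act on $N$ through $\chi$. The result is a unimodular triple of rank $2g'$ with $g'\le9k+2$. The datum is recovered from it by choosing an isotypic component and one of $\chi,\bar\chi$. So the number of data is at most $\sum_{g'\le9k+2}2g'f(g')$. The last assertion of Proposition 3.4 finishes the proof. ∎

Let $f_k(g)$ be the number of conjugacy classes of defect $k$.

**Lemma 4.3.** *For every $B>0$ there is an integer $k_B$ such that $\sum_{k>k_B}f_k(g)\le M_g\exp(-Bg\log g)$ for all large $g$.*

*Proof.* Put $\varepsilon=1/(8C_1)$. By Proposition 3.4, the terms with $k>\varepsilon g$ add up to at most $M_g\exp\bigl(-(\varepsilon/2+o(1))g^2\log g\bigr)$.

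Let $1\le k\le\varepsilon g$. The number of possible $L_0$ is at most $\mathfrak m(2g)$ times their mass. Lemmas 4.1 and 4.2 therefore give
$$f_k(g)\le\mathfrak m(2g)\,M_{g-k}\exp\bigl(C_1k^2\log2k+O(kg)\bigr).$$
By (4.1), $M_{g-k}\le M_g\exp\bigl(-\frac12kg\log g+O(kg)\bigr)$. Also $C_1k^2\log2k\le\frac18kg\log g$. Hence, for large $g$,
$$f_k(g)\le M_g\exp\bigl(-(k/4-C)\,g\log g\bigr).$$
Summing over $k$ gives the claim. ∎

For bounded $k$ the factor $\mathfrak m(2g)$ is too large. We remove it by enlarging $G$.

**Proposition 4.4.** *We have $\sum_{k\ge1}f_k(g)\le M_g\exp(-g\log g+O(g))$.*

*Proof.* By Lemma 4.3 with $B=1$, it suffices to treat one fixed $k\ge1$. Constants in this proof may depend on $k$.

Let $G_0$ be the kernel of $\operatorname{Aut}L_0\to\operatorname{Aut}(L_0^\vee/L_0)$. It has bounded index in $\operatorname{Aut}L_0$. Extended by the identity on $L_1$, it preserves $L$ and commutes with $G$. Thus $\widetilde G=GG_0$ is a finite subgroup of $\mathrm{Sp}(L)$.

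By (4.3), $G$ has bounded order. So a given $\widetilde G$ contains at most $\exp(B'g\log g)$ subgroups of defect $k$, for some constant $B'$. Put $B=B'+1$. By Lemma 4.3, the classes with $k(\widetilde G)>k_B$ number at most $M_g\exp(-g\log g)$.

If $k(\widetilde G)\le k_B$, then (4.3), which holds also for defect $0$, bounds $|\widetilde G|$. It therefore bounds $|\operatorname{Aut}L_0|$. The number of such $L_0$ is then at most a constant times their mass. By Lemmas 4.1 and 4.2, these classes number at most $M_{g-k}\exp(O(g))$. The claim follows from (4.1). ∎

## 5. The asymptotic formulas

Let $E=\mathbb C/\mathbb Z[i]$. A positive definite unimodular $\mathbb Z[i]$-lattice $L$ of rank $g$ defines a principal polarization on $L_{\mathbb R}/L\simeq E^g$, with automorphism group $\operatorname{Aut}L$. The corresponding point of $\mathfrak H_g$ is the unique fixed point of $i$. Non-isometric lattices give distinct points of $\mathcal A_g$.

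Let $h_g$ be the number of classes of such lattices, and $h_g^\circ$ the number of those with $\operatorname{Aut}L=\mu_4$.

**Theorem 5.1.** *As $g\to\infty$,*
$$f(g)=4M_g\bigl(1+\exp(-g\log g+O(g))\bigr),\qquad t(g)=8M_g\bigl(1+\exp(-g\log g+O(g))\bigr).$$
*Apart from at most $M_g\exp(-g\log g+O(g))$ classes, every finite subgroup of $\Gamma_g$ is cyclic of order $4$, is a maximal finite subgroup, and is the automorphism group of a principal polarization on $E^g$.*

*Proof.* Call a quantity *negligible* if it is at most $M_g\exp(-g\log g+O(g))$.

A group of defect $0$ is $\mu_3$, $\mu_4$ or $\mu_6$, acting by scalars on a definite unimodular lattice. The groups $\mu_3$ and $\mu_6$ give at most $2\mathfrak m(2g)M_g'$ classes, which is negligible by (4.1). The group $\mu_4$ gives exactly $h_g$ classes, because exactly one of its generators makes the Hermitian form positive. By Proposition 4.4, $f(g)-h_g$ is negligible.

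If $\operatorname{Aut}L\ne\mu_4$, then the subgroup $\operatorname{Aut}L$ of $\mathrm{Sp}(L)$ has positive defect. It determines the Hermitian lattice $L$. Indeed, $i$ is central in it, and two commuting complex structures that are both positive for $\psi$ coincide. Hence $h_g-h_g^\circ$ is negligible, again by Proposition 4.4. Since
$$h_g^\circ\le4M_g\le h_g,\tag{5.1}$$
the difference $f(g)-4M_g$ is negligible.

When $\operatorname{Aut}L=\mu_4$, any finite group containing $\mu_4$ fixes a point of $\mathfrak H_g$. This point must be the fixed point of $i$, so the group equals $\mu_4$. This proves the last assertion.

Each of the $h_g$ classes gives two classes of elements, $i$ and $-i$, which are distinguished by the sign of the form. By (M1), every cyclic subgroup has order less than $3^{2g}$. So the remaining cyclic subgroups give negligibly many classes of elements, and $t(g)-8M_g$ is negligible.

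Finally, let $\mu_4$ act by scalars on a positive definite unimodular $\mathbb Z[i]$-lattice of rank $g-1$, and trivially on a symplectic plane. This gives $h_{g-1}\ge4M_{g-1}$ further classes of subgroups, and at least as many of elements. By (5.1) and (4.1), both differences are at least $M_g\exp(-g\log g+O(g))$. ∎

**Theorem 5.2.** *The numbers of irreducible components, of connected components, and of isolated points of $\operatorname{Sing}\mathcal A_g$ are each equal to*
$$4M_g\bigl(1+O(C^g/g!)\bigr).$$
*With at most $O(C^gM_g/g!)$ exceptions, an irreducible component is a single point, representing a principal polarization on $E^g$, at which $\mathcal A_g$ is locally isomorphic to $\mathbb C^{g(g+1)/2}/\{\pm1\}$.*

*Proof.* For $g\ge3$, the singular points of $\mathcal A_g$ are those with an automorphism other than $\pm1$ [Oo]. So the singular locus is the union of the images of the fixed loci $\mathfrak H_g^G$, where $G$ runs over the classes of finite subgroups not contained in $\{\pm1\}$. Each fixed locus is a connected complex manifold, so its image has irreducible Zariski closure. Therefore $s(g)\le f(g)$.

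Now consider one of the $h_g^\circ$ points with automorphism group $\mu_4$. The element $i$ acts by a scalar on the tangent space of the abelian variety. It therefore acts by $-1$ on the symmetric square, which is the tangent space of $\mathfrak H_g$. Such a point is an isolated singularity of the stated form.

All three numbers thus lie between $h_g^\circ$ and $f(g)$. The proof of Theorem 5.1 shows that $h_g^\circ\le4M_g\le f(g)$ and that $f(g)-h_g^\circ$ is negligible. ∎
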